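\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\makeatletter\let\c@equation\c@theorem\makeatother
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title[Kervaire classes on complexes of subpolynomial width]{On the Kervaire Invariant Problem for Complexes of Subpolynomial Width}
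\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for all large $j$ the class $h_j^2$ survives in the Adams spectral sequence, and detects an element of order two, on the bottom cell of a finite spectrum of dimension at most $2^{20j/\log_2 j}$. In terms of the stem $n=2^{j+1}-2$, this dimension is $n^{O(1/\log\log n)}$. The same bound holds for the survival of the Hopf classes.

By the theorems of Lin--Wang--Xu and Hill--Hopkins--Ravenel, the last $j$ for which the bottom cell alone suffices is $j=6$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Browder \cite{Browder}, a framed manifold of Kervaire invariant one has dimension $2^{j+1}-2$, and one exists exactly when $h_j^2$ survives in the mod $2$ Adams spectral sequence of the sphere $S$. The class survives for $j\le5$ \cite{MT,BJM62}. Lin--Wang--Xu \cite{LWX} proved that it survives for $j=6$, and Hill--Hopkins--Ravenel \cite{HHR} proved that it does not for $j\ge7$.

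To continue the existence theorem past dimension $126$, one must therefore attach cells to the sphere. We ask how small the dimensions of these cells can be. All spectra are $2$-local and all logarithms have base $2$. Let $Z_W$ and $T_W$ be the $W$-skeleta of $H\mathbb Z_{(2)}$ and of $H=H\F_2$, for minimal cell structures. Every spectrum obtained from $S$ by attaching cells of dimensions $2,\dots,W$ maps to $Z_W$ under $S$, so $Z_W$ is the universal choice. We keep the names $h_j$ and $h_j^2$ for the classes on the bottom cell.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $j$ be sufficiently large and let $W=\lfloor 2^{20j/\log j}\rfloor$. Then $h_j^2$ survives to a nonzero class on the Adams $E_\infty$-page of $Z_W$, and it detects an element of order $2$ in $\pi_{2^{j+1}-2}Z_W$.
\end{theorem}

Let $\kappa(j)$ be the least $W$ for which $h_j^2$ is a permanent cycle for $Z_W$. Since $Z_0=Z_1=S$, the results quoted above say that $\kappa(j)=0$ for $j\le6$ and $\kappa(j)\ge2$ for $j\ge7$.

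\begin{corollary}
For every $\epsilon>0$ we have $\kappa(j)\le(2^{j+1}-2)^\epsilon$ for all large $j$.
\end{corollary}

The spectrum $Z_W$ is a Thom spectrum over a complex of dimension $W$ \cite{MahThom}. The elements of Theorem~\ref{thm:main} are thus bordism classes of oriented manifolds whose stable normal bundles are induced from such a complex. Framed manifolds are the case $W=0$.

Theorem~\ref{thm:main} will be deduced from its analogue for the Hopf classes.

\begin{theorem}\label{thm:hopf}
For $j$ and $W$ as in Theorem~\ref{thm:main}, the class $h_{j+1}$ survives to a nonzero class on the Adams $E_\infty$-page of $T_W$.
\end{theorem}

The mapping cone of a representative has a nonzero $\Sq^{2^{j+1}}$, and its only cell above dimension $W$ is the top cell. Miller \cite[\S1.3]{Miller} asks for the minimal length of a spectrum on which $\Sq^{2^{j+1}}$ is nonzero. Theorem~\ref{thm:hopf} bounds this length by $2^{O(j/\log j)}$.

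Both theorems rest on a nilpotence statement for the first of Ravenel's spectra $X(m)$.

\begin{theorem}\label{thm:nil}
For all sufficiently large $n$ there are a power of two $N=2^{O(\sqrt{\log n})}$ and an integer $W\le n^{17/\log\log n}$ with the following property. If $Y$ has dimension at most $n$ and $Y\to S$ has $X(2)$-Adams filtration at least $N$, then the composite $Y\to S\to T_W$ is null.
\end{theorem}

We do not determine the rate of growth of $\kappa$. In particular, we leave open the following.

\begin{question}
Is $\kappa(j)$ bounded? That is, does one finite spectrum carry every $h_j^2$ on its bottom cell?
\end{question}

Our arguments concern large $j$. They do not answer the questions of \cite{LWX} on the order of $\theta_6$ and on $\theta_5^2$.

\medskip
The closest earlier results on the whole family $h_j^2$ are these.
\begin{enumerate}
\item Cohen--Jones--Mahowald \cite{CJM}, building on Mahowald's construction of the $\eta_j$ \cite{MahEta}, obtained Kervaire invariant one in every dimension $2^{j+1}-2$ for oriented immersions of codimension two. Their classes lie in the homotopy of the infinite complex $\Sigma^{-2}\mathbb CP^\infty$. Cellular approximation places them on skeleta of dimension linear in the stem.
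\item Barratt--Jones--Mahowald \cite{BJMind} used the quadratic construction to pass from $h_j^2$ to $h_{j+1}^2$. Burklund--Xu \cite{BX} carried this out in synthetic spectra, modulo powers of the deformation parameter.
\item Lin \cite{Lin} recently proved that, in the sphere, the length of the differential on $h_j^2$ is at least $(\frac12-o(1))j$. His proof is a vanishing theorem for $\Ext$.
\end{enumerate}
We know of no published bound on $\kappa(j)$ that is sublinear in the stem.

\medskip
The proof of Theorem~\ref{thm:nil} moves up the sequence $X(2^k)$, which Devinatz--Hopkins--Smith \cite{DHS} used in proving the nilpotence theorem. It has three parts.
\begin{itemize}
\item \emph{Algebraic nilpotence.} After a Frobenius twist, the cohomology coming from $\xi_1,\dots,\xi_k$ becomes nilpotent once $\xi_{k+1},\dots,\xi_{2k}$ are adjoined. The underlying relations are classical \cite{AD,Wilkerson}, and they are basic to Palmieri's work \cite{Palmieri}. We need an exponent that is polylogarithmic in the internal degree.
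\item \emph{Frobenius lifts.} We lift this statement through $w$ Postnikov stages of synthetic spectra, using only $\log w+2k$ further twists. Frobenius kills the cotangent complex, as in the construction of spherical Witt vectors \cite[\S5.2]{Ell2}. The result is the Comparison Theorem~\ref{thm:comp}.
\item \emph{Amplification.} Mitchell's complexes \cite{Mitchell} let us take arbitrary smash powers of the lifted statement at a fixed cost in dimension. Passing from $k$ to $2k$ then multiplies the filtration by almost $w$, while it only adds a polynomial in $w$ to the dimension. We repeat this until the filtration exceeds $n$.
\end{itemize}

\noindent\textbf{Organization.} Section~\ref{sec:width} fixes notation for widths and filtrations. Section~\ref{sec:syn} recalls synthetic spectra and constructs the coefficient algebras. Sections~\ref{sec:lift} and~\ref{sec:alg} treat Frobenius lifts and algebraic nilpotence. Section~\ref{sec:rules} proves the Comparison and Amplification Theorems, and Section~\ref{sec:proof} proves the results stated above.

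\section{Width and Adams filtration}\label{sec:width}

We write $Y^{(n)}$ for the $n$-skeleton of $Y$.

\begin{definition}
Let $V$ be a spectrum with a unit $S\to V$. A map $Y\to S$ \emph{dies in $V$} if its composite with the unit is null. We say that $V$ has \emph{width at most $W$} if it is finite, its cells lie in dimensions $0,\dots,W$, and its unit is nonzero in mod $2$ homology.
\end{definition}

Widths add under smash products. If $V$ has width at most $W$, with $W\ge1$, then cellular approximation gives a unital map $V\to T_W$. We use this without comment.

For a ring spectrum $E$, let $J_E$ be the fiber of $S\to E$, let $J_E^s$ be its $s$-th smash power, and let $S/J_E^s$ be the cofiber of $J_E^s\to S$. A map $Y\to S$ dies in $V\wedge S/J_E^s$ if and only if $Y\to V$ lifts to $V\wedge J_E^s$. A map to $S$ lifts to $J_E^s$ if it is a composite of $s$ maps that become null after smashing with $E$.

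\begin{notation}
For $k\ge1$ put $m=2^k$. Let $X_k=X(m)$ be the Thom spectrum of $\Omega SU(m)\to BU$, and put $\bar X_k=X_k/S$ and $J_k=J_{X_k}=\Sigma^{-1}\bar X_k$.
\end{notation}

The ring $X=X_k$ is homotopy commutative and has even cells. We have
\[
X_*X=X_*[b_1,\dots,b_{m-1}],\qquad |b_i|=2i,
\]
and the Hopf algebroid $(X_*,X_*X)$ agrees with that of $MU$ through degree $2m-2$; see \cite[\S6.5]{Ravenel} and \cite{DHS}. The Atiyah--Hirzebruch spectral sequence for $X$-homology collapses on $X$, on smash powers of $\bar X$, and hence on their skeleta. So these skeleta are finite $X$-projective spectra, and $X$ is of Adams type. The bottom cell of $J_k^s$ has dimension $s$.

\begin{definition}
Fix $n$. We write
\[
(k,s)\xrightarrow{\ W\ }(k',s')
\]
if $(J_k^s)^{(n)}\to S$ dies in $T_W\wedge S/J_{k'}^{s'}$.
\end{definition}

\begin{lemma}\label{lem:trans}
If $(k,s)\xrightarrow{W}(k',s')$ and $(k',s')\xrightarrow{W'}(k'',s'')$, then $(k,s)\xrightarrow{W+W'}(k'',s'')$.
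\end{lemma}

\begin{proof}
A lift $(J_k^s)^{(n)}\to T_W\wedge J_{k'}^{s'}$ factors through $T_W\wedge(J_{k'}^{s'})^{(n)}$. Hence $(J_k^s)^{(n)}\to S$ dies in $T_W\wedge T_{W'}\wedge S/J_{k''}^{s''}$.
\end{proof}

Let $A(h)$ be the subalgebra of the Steenrod algebra $A$ generated by $\Sq^1,\dots,\Sq^{2^h}$. For $h\ge1$, Mitchell \cite{Mitchell} constructs a nonzero finite spectrum with $A(h)$-free cohomology as a stable summand of a homogeneous space of $SO(2^{h+1})$. After desuspension it has width at most $4^{h+1}$. Any bound polynomial in $2^h$ would serve, and would change only the constants $17$ and $20$.

\begin{proposition}\label{prop:vanish}
Let $q,W\ge1$ and let $G$ be a finite spectrum of dimension at most $2qW$. Every map $G\to S$ of $H$-Adams filtration at least $q$ dies in $T_{64W^2}$.
\end{proposition}

\begin{proof}
Choose $h$ minimal with $2^{h+1}\ge2W+2$, and let $V$ be Mitchell's complex. Since $2^{h+1}\le8W$, it has width at most $64W^2$.

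Let $M=(A/\!/A(h))_*$ and resolve $H_*V$ by the comodules $M\otimes\bar M^{\otimes s}\otimes H_*V$. By change of rings and freeness, each of these has $\Ext$ only in cohomological degree zero. Since $\bar M$ begins in degree $2^{h+1}$, we get $E_2^{s,t}(V)=0$ for $t<2^{h+1}s$. In particular, $E_2^{s,t}(V)=0$ when $s\ge q$ and $t-s\le2qW$. Induction over the cells of $G$ shows that the Adams $E_2$-page for $[G,V]$ is zero in filtrations $s\ge q$. So $G\to S$ dies in $V$.
\end{proof}

\section{$X(m)$-synthetic spectra}\label{sec:syn}

Let $\Syn_k$ be the category of synthetic spectra based on $X=X_k$. Its unit is $\one$ and, as in \cite{LWX}, its deformation parameter is $\lambda$. We use the following results of Pstr\k{a}gowski \cite[\S\S2, 4]{Pst}. Here $P$ is a finite $X$-projective spectrum and $Y$ is any spectrum.

\begin{enumerate}
\item[(S1)] $\Syn_k$ is stable and presentably symmetric monoidal. It has a compatible $t$-structure whose heart is the category of graded $X_*X$-comodules. We write $\pi_i$ for the homotopy objects. For $M$ in the heart, $[\nu P,\Sigma^sM]=\Ext^s_{X_*X}(X_*P,M)$.
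\item[(S2)] The realization $\lambda^{-1}\colon\Syn_k\to\mathrm{Sp}$ is a symmetric monoidal left adjoint, and $\lambda^{-1}\nu Y=Y$. For connective $M$, maps $M\to\nu Y$ are the same as maps $\lambda^{-1}M\to Y$.
\item[(S3)] The object $\nu Y$ is connective, with $\pi_0\nu Y=X_*Y$. Moreover $\tau_{\ge w}\nu Y=\Sigma^w\nu\Sigma^{-w}Y$ and $\tau_{<w}\nu Y=\nu Y/\lambda^w$.
\item[(S4)] The functor $\nu$ preserves filtered colimits and those cofiber sequences that are short exact in $X$-homology. Also $\nu P\otimes\nu Y=\nu(P\wedge Y)$.
\item[(S5)] $[\nu S^d,\Sigma^i\nu(X\wedge Y)]=0$ for $i>0$.
\item[(S6)] The inclusion of sites gives a symmetric monoidal left adjoint $\Syn_k\to\Syn_{2k}$. It sends $\nu P$ to $\nu P$ and commutes with realization.
\end{enumerate}

Spectra also act on $\Syn_k$ through the colimit-preserving functor with $S\mapsto\one$. We write $H\otimes M$ for this action, and an \emph{$H$-algebra} is a commutative algebra under $H\otimes\one$. Note that $H\otimes\one$ is different from $\nu H$.

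\begin{lemma}\label{lem:filt}
Let $P$ be a finite spectrum whose Atiyah--Hirzebruch spectral sequence for $X$-homology collapses and which has even cells. The realization of any map $\nu P\to\Sigma^s\nu Y$, with $s\ge0$, has $X$-Adams filtration at least $s$.
\end{lemma}

\begin{proof}
By (S4), $\nu P$ is an iterated extension of objects $\nu S^d$, and there is a cofiber sequence $\nu Y\to\nu(X\wedge Y)\to\nu(\bar X\wedge Y)$. If $s>0$, then (S5) shows that the map lifts to $\Sigma^{s-1}\nu(\bar X\wedge Y)$. Do this $s$ times and realize.
\end{proof}

Let $I_\infty$ be the kernel of the mod $2$ Hurewicz map $MU_*\to H_*MU$.

\begin{proposition}\label{prop:O}
There are connective $H$-algebras $\cO_k$ in $\Syn_k$, with $H$-algebra maps from the image of $\cO_k$ to $\cO_{2k}$, such that:
\begin{enumerate}
\item $\Lambda_k=\pi_0\cO_k$ is a quotient of $X_*$ in which the elements of $I_\infty$ of degree at most $2m-2$ vanish;
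\item $\pi_i\cO_k$ is concentrated in degrees at least $-i$;
\item for each $w\ge1$ there is a unital map $\tau_{<w}\cO_k\to\nu T_{(2m+1)w}/\lambda^w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix homogeneous generators of $I_\infty$, finitely many in each degree. A generator $x$ of degree $d$ is represented by a map $S^d\to MU^{(d)}$, and dually by a map $\Sigma^d(MU^{(d)})^\vee\to S$. The source has cells in dimensions $0,\dots,d$, and the map dies in $H$ because $x\in I_\infty$. If $d\le2m-2$, then $MU^{(d)}=X^{(d)}$, and $x$ lies in the image of this map on $X$-homology.

Let $P\to S$ be the sum of these maps over the generators of degree at most $2m-2$. Put $Y=\cof(\nu P\to\one)$ and
\[
\cO_k=H\otimes\colim_{U}Y^{\otimes U},
\]
where $U$ runs over finite sets and injections. The colimit is the free commutative algebra on the unital object $Y$. Its filtration by the cardinality of $U$ has quotients $(\Sigma\nu P)^{\otimes a}_{h\Sigma_a}$. The construction is compatible with increasing $k$.

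We have $\pi_0\cO_k=X_*/(2,\operatorname{im}X_*P)$, which gives (1). Condition (2) holds for each $\nu(P^{\wedge a})$ by (S3), and it is preserved by colimits.

For (3), restrict the colimit to $|U|\le w$, take the $w$-skeleton of its simplicial replacement, and replace $H$ by $T_w$. This gives a connective unital object $\cO'$ and a map $\cO'\to\cO_k$ whose cofiber is $(w+1)$-connective. The realization of $\cO'$ is finite, with cells in dimensions from $0$ to $w(2m-1)+2w$. Its unit is nonzero in homology: since $P\to S$ dies in $H$, the realization of $\cO_k$ has a unital map to $H$. By (S2) we obtain a unital map $\cO'\to\nu T_{(2m+1)w}$. Now apply $\tau_{<w}$.
\end{proof}

\begin{notation}
Let $L_k=\F[b_1,\dots,b_{m-1}]$ be the Hopf algebra of the group of power series $x+\sum b_ix^{i+1}$ modulo $x^{m+1}$. The additive series form a subgroup $G_k$, with Hopf algebra
\[
B_k=\F[\xi_1,\dots,\xi_k],\qquad|\xi_i|=2^{i+1}-2,\qquad
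\Delta\xi_i=\sum_a\xi_{i-a}^{2^a}\otimes\xi_a .
\]
We write $B^{[l]}\subset B$ for the sub-Hopf algebra of $2^l$-th powers. For a graded $B$-comodule $M$, we write $M_{\le d}$ for its subcomodule of elements of degree at most $d$. This is an exact functor of $M$.
\end{notation}

Put $\Gamma_k=\Lambda_k\otimes_{X_*}X_*X$. Then $(\Lambda_k,\Gamma_k)$ is a Hopf algebroid, and its comodules are the $\Lambda_k$-modules in the heart of $\Syn_k$.

Over $MU_*/I_\infty$ all the $v_i$ vanish, so $2$-typicalization gives a graded strict isomorphism from the universal formal group law to the additive one. Modulo $x^{m+1}$ it is defined over $\Lambda_k$. Conjugating the universal series $x+\sum b_ix^{i+1}$ by it gives an automorphism of the additive law modulo $x^{m+1}$, that is, a point of $G_k$. We obtain a map of Hopf algebroids $(\F,B_k)\to(\Lambda_k,\Gamma_k)$. It induces an exact symmetric monoidal functor
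\[
\psi\colon\{B_k\text{-comodules}\}\longrightarrow\{\Gamma_k\text{-comodules}\},\qquad
\psi(M)=\Lambda_k\otimes M,
\]
compatibly with increasing $k$.

By construction, the composite $L_k\to B_k\to\Gamma_k$ is conjugate to the inclusion $b_i\mapsto b_i$. The two maps therefore induce isomorphic functors on $L_k$-comodules. This gives unital isomorphisms
\begin{equation}\label{eq:psi}
\psi(L_k)\cong\Gamma_k,\qquad
\psi\big((L_k)_{\le d}\big)\cong\Lambda_k\otimes_{X_*}X_*(X^{(d)}).
\end{equation}

\section{Frobenius lifts}\label{sec:lift}

Let $\cD(B)$ be the bounded derived $\infty$-category of finite graded $B$-comodules. Let $R_i^{[l]}$ be the cobar complex of $B_i^{[l]}$, with $R_0=\F$. It is the totalization of a cosimplicial graded commutative algebra, so it is a graded $E_\infty$-algebra over $\F$. We write $\bL$ for the $E_\infty$ cotangent complex.

\begin{lemma}\label{lem:cot}
For $i\ge1$ and $l\ge0$, the natural map of $R_i^{[l]}$-modules
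\[
R_i^{[l]}\otimes_{R_i^{[l+1]}}\bL_{R_i^{[l+1]}/R_{i-1}^{[l+1]}}
\longrightarrow\bL_{R_i^{[l]}/R_{i-1}^{[l]}}
\]
is null.
\end{lemma}

\begin{proof}
After rescaling degrees we may take $l=0$. The group $G_i$ is a central extension of $G_{i-1}$ by the additive group $\mathbb G_a$ with coordinate $t=\xi_i$, and the extension has a section as schemes. So the nerve of $G_i$ is the pullback of the path fibration along a map of simplicial schemes from the nerve of $G_{i-1}$ to $K(\mathbb G_a,2)$. This fibration is levelwise flat. Let $U$ be the totalization of the functions on $K(\mathbb G_a,2)$. Then
\[
R_i\simeq R_{i-1}\otimes_U\F .
\]
Indeed, all the algebras are connected for the internal grading. The bar construction is therefore finite in each internal degree, and it commutes with totalization.

It follows that $\bL_{R_i/R_{i-1}}\simeq R_i\otimes_{\F}\bL_{\F/U}$, compatibly with the inclusion of squares. It remains to show that this inclusion induces the null map on $\bL_{\F/U}$. By the same argument, applying the bar construction twice to $U$ gives $\F[t]$. So $\bL_{\F/U}$ is naturally a shift of the cotangent fiber $\F\otimes_{\F[t]}\bL_{\F[t]/\F}$ at $t=0$.

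Factor the inclusion of squares as
\[
\F[t^2]\longrightarrow\F[u]\otimes\F[v]\longrightarrow\F[t],\qquad
t^2\mapsto uv,\quad u,v\mapsto t.
\]
The cotangent fiber of the middle algebra is the direct sum of those of its two factors. The projections are induced by setting $v=0$ and $u=0$. After either substitution, the map from $\F[t^2]$ factors through the augmentation. So the first map is null on cotangent fibers.
\end{proof}

\begin{theorem}\label{thm:lift}
Let $w=2^a$ and $l=a+2k$. There are exact symmetric monoidal functors
\[
\Psi\colon\cD(B_k^{[l]})\to\Mod(\tau_{<w}\cO_k),\qquad
\Psi'\colon\cD(B_{2k}^{[l]})\to\Mod(\tau_{<w}\cO_{2k})
\]
with the following properties.
\begin{enumerate}
\item They send the trivial comodule in degree $d$ to the free module on $\nu S^d$.
\item The base change of $\Psi$ to $\Lambda_k$ is $\psi$.
\item The base change of $\Psi$ to $\tau_{<w}\cO_{2k}$ is the restriction of $\Psi'$.
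\end{enumerate}
\end{theorem}

\begin{proof}
We first translate the problem into one about algebra maps. The objects $\Sigma^{-d}\nu S^d$ form the Whitehead tower of the commutative algebra $\one[\lambda^{-1}]$, so they depend symmetric monoidally on $d\in\mathbb Z$; compare \cite{BvN}. The same holds for $\Sigma^dH$, because the Picard space of $H$ is discrete. Thus $d\mapsto H\otimes\nu S^d$ extends to a symmetric monoidal left adjoint from graded $\F$-complexes to $H$-modules in $\Syn_k$. We use it to regard the $R_i^{[l]}$ as $H$-algebras in $\Syn_k$, and then in $\Syn_{2k}$.

The category $\cD(B_i^{[l]})$ is generated by the trivial comodules. It is therefore the symmetric monoidal category of perfect graded $R_i^{[l]}$-modules. So a functor satisfying (1) is obtained by base change along an $H$-algebra map out of $R_i^{[l]}$. The values of $\psi$ on finite comodules are iterated extensions of the invertible modules $\Lambda_k\otimes\nu S^d$. Hence $\psi$ extends to an exact symmetric monoidal functor on $\cD(B_k)$, and it is base change along an $H$-algebra map $R_k\to\Lambda_k$.

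For $0\le i\le k$ and $b\ge0$ we construct $H$-algebra maps
\[
f_{i,b}\colon R_i^{[i+b]}\longrightarrow\tau_{<2^b}\cO_k .
\]
We require, up to homotopy, that $f_{i,b}$ lift the restriction of $f_{i,b-1}$ and extend the restriction of $f_{i-1,b}$. Let $f_{0,b}$ be the unit, and let $f_{i,0}$ be the restriction of $R_k\to\Lambda_k$.

Let $i,b\ge1$ and put $p=i+b-1$. By induction on $i+b$, there is a homotopy commutative square
\[
\begin{array}{ccc}
R_{i-1}^{[p]}&\xrightarrow{\ f_{i-1,b}\ }&\tau_{<2^b}\cO_k\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
R_i^{[p]}&\xrightarrow{\ f_{i,b-1}\ }&\tau_{<2^{b-1}}\cO_k,
\end{array}
\]
since both composites are restrictions of $f_{i-1,b-1}$. Choose a homotopy. The fiber $M$ of the right-hand map lies in $t$-degrees $[2^{b-1},2^b-1]$, so that map is a square-zero extension \cite[\S7.4.1]{HA}. The obstruction to a diagonal filler is a module map
\[
\bL_{R_i^{[p]}/R_{i-1}^{[p]}}\longrightarrow\Sigma M,
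\]
and it is natural in the left-hand map. By Lemma~\ref{lem:cot}, it vanishes after restriction to $R_{i-1}^{[p+1]}\to R_i^{[p+1]}$. We let $f_{i,b}$ be a filler of the restricted square.

Next construct maps $f'_{i,b}$ to $\tau_{<2^b}\cO_{2k}$ for $i\le2k$. For $i\le k$ take the images of the $f_{i,b}$, and for $i>k$ continue the same induction. Define $\Psi'$ by $f'_{2k,a}$, and define $\Psi$ by the restriction of $f_{k,a}$ to $R_k^{[l]}$. The two compatibility conditions give (2) and (3).
\end{proof}

\section{Nilpotence for comodules}\label{sec:alg}

For a sub-Hopf algebra $C$ of a connected commutative Hopf algebra $B$, put $\bar C=C/\F$. Let $\cJ_C=\Sigma^{-1}\bar C$ be the fiber of $\F\to C$ in the derived category of $B$-comodules. With $Q=B/\!/C$, change of rings gives
\begin{equation}\label{eq:cor}
[M,C\otimes M']_B\cong[M,M']_Q .
\end{equation}

\begin{proposition}\label{prop:alg}
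Let $l\ge0$, $c=k(k+1)/2$ and $C=B_k^{[l+c]}$. If $t\ge2$ and $D\ge(4^k\log t)^k$, then
\[
(\cJ_C^{\otimes D})_{\le t}\longrightarrow\F
\]
is null in $\cD(B_{2k}^{[l]})$.
\end{proposition}

\begin{proof}
Twisting multiplies all degrees by $2^l$, so we may take $l=0$. Put $B=B_{2k}$ and $c_i=i(i+1)/2$. For $0\le i\le k$ consider the sub-Hopf algebras
\[
C_i=\F[\xi_1^{2^{c_1}},\dots,\xi_i^{2^{c_i}}]\subset B .
\]
Fix $1\le i\le k$, and put $Q=B/\!/C_{i-1}$ and $q=2^{c_{i-1}}$. In $Q$ we have $\xi_a^q=0$ for $0<a<i$. So $\xi_i^q$ is primitive, and the reduced coproduct of $\xi_{2i}^q$ is $\xi_i^{2^iq}\otimes\xi_i^q$. The classes $y_s=[\xi_i^{2^sq}]\in\Ext_Q^1(\F,\F)$ therefore satisfy $y_sy_{s+i}=0$ for all $s\ge0$.

The total Steenrod operation on $\Ext_Q$ is multiplicative and sends $y_s$ to $y_{s+1}+y_s^2$ \cite{May}. Apply it to a relation $y_ay_b^e=0$ and take the part of cohomological degree $2e+1$. This gives
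\[
y_{a+1}y_b^{2e}+e\,y_a^2y_{b+1}y_b^{2e-2}=0 .
\]
Multiplying by $y_b^e$ gives $y_{a+1}y_b^{3e}=0$. Starting from $y_sy_{s+i}=0$ and repeating $i$ times, we find
\begin{equation}\label{eq:ynil}
y_{s+i}^{3^i+1}=0\qquad(s\ge0).
\end{equation}

The image of $C_i$ in $Q$ is the Hopf algebra $\F[u]$ on the primitive element $u=\xi_i^{2^iq}$. Its cohomology is polynomial on the classes $x_s=[u^{2^s}]$, and $x_s$ maps to $y_{s+i}$. Let $\rho\le\log t$ be the number of $x_s$ of internal degree at most $t$. In $\cD(\F[u])$ form the Koszul object
\[
K_i=\bigotimes_{s<\rho}\cof\big(x_s^{3^i+1}\big).
\]
In internal degrees at most $t$, its cohomology vanishes in cohomological degrees at least $D_i=3^i\rho+1$. Hence every map $\Sigma^{-D_i}M\to K_i$ is null if $M$ is a finite comodule in degrees at most $t$. This applies to
\[
(\cJ_{\F[u]}^{\otimes D_i})_{\le t}\longrightarrow\F\longrightarrow K_i .
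\]
By \eqref{eq:ynil}, the second map has a retraction in $\cD(Q)$. So the first map is null in $\cD(Q)$.

The unital $Q$-comodule map $C_i\to\F[u]$ now shows that $(\cJ_{C_i}^{\otimes D_i})_{\le t}\to\F$ is null in $\cD(Q)$. By \eqref{eq:cor}, its composite with $\F\to C_{i-1}$ is null over $B$. So over $B$ it lifts to $\cJ_{C_{i-1}}$, and hence to $(\cJ_{C_{i-1}})_{\le t}$.

For nonnegatively graded objects, $(M\otimes M')_{\le t}$ maps naturally to $M_{\le t}\otimes M'_{\le t}$. We can therefore take tensor powers of these lifts and compose them. It follows that $(\cJ_{C_k}^{\otimes D_1\cdots D_k})_{\le t}\to\F$ factors through $\cJ_{C_0}=0$. Finally $C\subset C_k$ and $D_i\le4^k\log t$, which proves the proposition.
\end{proof}

\section{The Comparison Theorem and the Amplification Theorem}\label{sec:rules}

The first theorem trades a small $X_k$-filtration for a large $X_{2k}$-filtration. What matters later is that the exponent of $w$ in the width does not depend on $k$.

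\begin{theorem}[Comparison]\label{thm:comp}
Let $w\le n$ be a power of two, and let $(4^k\log 3n)^k\le D\le n$. Then
\[
(k,D)\xrightarrow{\ W\ }(2k,w)\qquad\text{for } W=2^{7k^2}Dw^2 .
\]
\end{theorem}

\begin{proof}
Write $X=X_k$, $\Lambda=\Lambda_k$ and $\Gamma=\Gamma_k$. Take $l,\Psi,\Psi'$ from Theorem~\ref{thm:lift}, and take $c$ and $C$ from Proposition~\ref{prop:alg}. Put
\[
K=\cof\big((\cJ_C^{\otimes D})_{\le3n}\to\F\big)\in\cD(B_k^{[l]}).
\]
Let $P=(\bar X^{\wedge D})^{(n+D)}$. The composite
\[
u\colon\Sigma^{-D}\nu P\longrightarrow(\Sigma^{-1}\nu\bar X)^{\otimes D}\longrightarrow\one
\]
realizes to $(J_k^D)^{(n)}\to S$. The Hopf algebra $Q=B_k/\!/C$ is finite, and its top degree $d$ satisfies
\[
d\le2^{l+c+k+2}=2^{3k+c+2}w.
\]
Put $V=X^{(d)}$.

\medskip
\emph{Step 1. The map $\psi(C)\to\psi(C)\otimes_{X_*}X_*V$ induced by the unit of $V$ factors through $\psi(C)\otimes_\Lambda\Gamma$.}

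By Milnor--Moore \cite{MM}, the surjection $L_k\to Q$ has a unital section as $Q$-comodules. Its image lies in degrees at most $d$. This gives a unital $Q$-comodule map $L_k\to(L_k)_{\le d}$. By \eqref{eq:cor}, we obtain a unital $B_k$-comodule map $L_k\to C\otimes(L_k)_{\le d}$. Applying $\psi$ and \eqref{eq:psi} gives a unital comodule map $\Gamma\to\psi(C)\otimes_{X_*}X_*V$. Tensor this with $\psi(C)$ and use the multiplication of $C$.

\medskip
\emph{Step 2. The map $u$ dies in $\Psi(K)\otimes(\nu V)^{\otimes Dw}$.}

The object $K$ has a filtration with quotients $\Sigma^{-s}(C\otimes\bar C^{\otimes s})_{\le3n}$ for $0\le s<D$. Apply $\Psi$ and refine by the Postnikov filtration of $\tau_{<w}\cO_k$. We obtain a filtration of $\Psi(K)$ with the $Dw$ quotients
\[
M_{i,s}=\Sigma^{i-s}\,\pi_i\cO_k\otimes_\Lambda\psi\big((C\otimes\bar C^{\otimes s})_{\le3n}\big),
\qquad 0\le i<w,\quad 0\le s<D .
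\]
For $b\ge0$ put $N_b=\pi_i\cO_k\otimes_{X_*}X_*(V^{\wedge b})$. By (S1),
\[
[\Sigma^{-D}\nu P,\,M_{i,s}\otimes(\nu V)^{\otimes b}]
\cong\Ext_{X_*X}^{D+i-s}\big(X_*P,\,N_b\otimes_\Lambda\psi(C\otimes\bar C^{\otimes s})\big).
\]
We have dropped the truncation on the right. This is allowed because $N_b$ lies in degrees greater than $-n$, by Proposition~\ref{prop:O}(2). So the truncation changes the coefficients only in degrees greater than $2n$, while $X_*P$ is free on generators of degree at most $2n$.

The cohomological degree $D+i-s$ is positive. By Step 1, the map of coefficients from $b$ to $b+1$ factors through an extended comodule. Since $X_*P$ is projective, it induces zero on these groups.

Consequently, if a map from $\Sigma^{-D}\nu P$ to $\Psi(K)\otimes(\nu V)^{\otimes b}$ lifts to some stage of the filtration, then its image in $\Psi(K)\otimes(\nu V)^{\otimes(b+1)}$ lifts to the next stage. After $Dw$ steps the map is null.

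\medskip
\emph{Step 3. Passage to $\Syn_{2k}$.}

By Step 2 and Theorem~\ref{thm:lift}(3), the image of $u$ in $\Syn_{2k}$ dies in $\Psi'(K)\otimes(\nu V)^{\otimes Dw}$. By Proposition~\ref{prop:alg}, the unit $\F\to K$ has a retraction in $\cD(B_{2k}^{[l]})$. Hence $u$ dies in $\tau_{<w}\cO_{2k}\otimes(\nu V)^{\otimes Dw}$.

By Proposition~\ref{prop:O}(3) and (S4), this object has a unital map to $\nu T_W/\lambda^w$, since
\[
(2^{2k+1}+1)w+Dwd\le2^{3k+c+3}Dw^2\le W .
\]
By (S3), the map $\Sigma^{-D}\nu P\to\nu T_W$ therefore lifts to $\Sigma^w\nu\Sigma^{-w}T_W$. Lemma~\ref{lem:filt} shows that its realization has $X_{2k}$-Adams filtration at least $D+w\ge w$.
\end{proof}

Taking smash powers of Theorem~\ref{thm:comp} directly would multiply the width as well as the filtration. The second theorem avoids this.

\begin{theorem}[Amplification]\label{thm:amp}
If $W\ge1$ and $(k,D)\xrightarrow{W}(k',w)$, then for every $q\ge1$,
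\[
(k,2qD)\xrightarrow{\ 64W^2\ }(k',qw).
\]
\end{theorem}

\begin{proof}
We use finite filtered spectra $\mathbf A=(\mathbf A^0\leftarrow\mathbf A^1\leftarrow\cdots)$ and their Day convolution. For a map $I\to S$, write $\langle I\rangle=(S\leftarrow I\leftarrow0)$.

We first note that if $E\wedge I\to E$ is null, then every structure map of $E\wedge\langle I\rangle^{\otimes p}$ is null. Indeed, with $\mathbf e=(0\leftarrow S\leftarrow0)$, we have
\[
E\wedge\langle I\rangle\simeq E\wedge(\langle0\rangle\vee I\wedge\mathbf e),
\]
and we can make this replacement in one factor at a time. The object $\langle0\rangle$ is the unit. The structure maps of $\mathbf e\otimes\mathbf A$ are desuspensions of the null maps $\mathbf A^a/\mathbf A^{a+1}\to\mathbf A^{a-1}/\mathbf A^a$.

Now let $I$ be the fiber of $S\to T_W$, and let $J=J_{k'}$. Put $\mathbf A=\langle I\rangle^{\otimes2q}$ and $\mathbf B=\langle J^w\rangle^{\otimes2q}$. By hypothesis, the map $u\colon(J_k^D)^{(n)}\to S$ lifts to the fiber of $S\to T_W\wedge S/J^w$. This fiber is $(\langle I\rangle\otimes\langle J^w\rangle)^1$. Hence $u^{\wedge2q}$ lifts to $(\mathbf A\otimes\mathbf B)^{2q}$.

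The quotient filtrations on $S/\mathbf A^q$ and $S/\mathbf B^q$ have graded pieces in degrees at most $q-1$. So their convolution is zero in filtration $2q$. It follows that $u^{\wedge2q}$ dies in $S/\mathbf A^q\wedge S/\mathbf B^q$. We treat the two factors in turn.

The spectrum $\mathbf A^q$ is built from copies of $I^{\wedge a}\wedge T_W^{\wedge(2q-a)}$, so it has dimension at most $2qW$. By the first observation, $\mathbf A^q\to S$ has $H$-Adams filtration at least $q$. Proposition~\ref{prop:vanish} gives a unital map $S/\mathbf A^q\to T_{64W^2}$.

The filtration $\langle J^w\rangle$ is obtained from $\langle J\rangle^{\otimes w}$ by keeping every $w$-th stage, and this operation is lax monoidal. So $\mathbf B^q\to S$ factors through $(\langle J\rangle^{\otimes2qw})^{qw}\to S$. By the first observation, the latter map lifts to $J^{qw}$. This gives a unital map $S/\mathbf B^q\to S/J^{qw}$.

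Thus $u^{\wedge2q}$ dies in $T_{64W^2}\wedge S/J^{qw}$. Finally, $(J_k^{2qD})^{(n)}\to S$ factors through $u^{\wedge2q}$ by cellular approximation.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove the three theorems of the introduction in reverse order.

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
Let $r=\lfloor\frac14\log\log n\rfloor$, so that $4^r\le\sqrt{\log n}$. Let $D$ be the least power of two with
\[
D\ge\big(4^{2^r}\log3n\big)^{2^r}.
\]
Then $D=2^{O(\sqrt{\log n})}$. Let $g$ be the least power of two greater than $n^{1/r}$, and put $N=2D$ and $w=Ng$. For large $n$ we have $D,w\le n$.

For $k\le2^r$ and $q\ge1$, Theorems~\ref{thm:comp} and~\ref{thm:amp} give
\[
(k,Nq)\xrightarrow{\ W_1\ }(2k,Ngq),\qquad
W_1=64\big(2^{7\cdot4^r}Dw^2\big)^2=n^{4/r}\,2^{O(\sqrt{\log n})}.
\]
Apply this with $(k,q)=(2^i,g^i)$ for $0\le i<r$. Lemma~\ref{lem:trans} gives
\[
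(1,N)\xrightarrow{\ rW_1\ }(2^r,Ng^r).
\]
Put $W=rW_1$. The map $(J_1^N)^{(n)}\to T_W$ lifts to $T_W\wedge J_{2^r}^{Ng^r}$, whose bottom cell has dimension $Ng^r>n$. So this map is null. Every map $Y\to S$ as in the theorem factors through $(J_1^N)^{(n)}$. Finally, $4/r=(16+o(1))/\log\log n$, so $W\le n^{17/\log\log n}$ for large $n$.
\end{proof}

From now on $j$ is large, $n=2^{j+1}$ and $W=\lfloor2^{20j/\log j}\rfloor$. In particular $W+2<2^{j-1}$.

\begin{lemma}\label{lem:ext}
Let $V$ be $T_W$, $Z_W$ or $Z_W/2$.
\begin{enumerate}
\item The groups $E_2^{1,n}(V)$ and $E_2^{2,n}(V)$ have order two and are generated by $h_{j+1}$ and $h_j^2$. Neither class is hit by a differential.
\item $E_2^{0,n-2}(V)=E_2^{1,n-1}(V)=0$.
\item For $V=Z_W$ we have $d_2(h_{j+1})\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Adams's calculation \cite{Adams}, $\Ext_A^{s,t}(\F,\F)=0$ for $s\le2$ and $3\cdot2^{j-1}<t<n$. In degree $t=n$, the groups for $s=1,2$ are generated by $h_{j+1}$ and $h_j^2$. Induction over cells gives (2). It also gives $E_2^{s,n}(V/S)=0$ for $s\le2$, and $E_2^{0,n-1}(V)=0$. This proves (1).

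Since $Z_W$ has no $1$-cell, we likewise have $E_2^{2,n+1}(Z_W/S)=0$. So the nonzero class $d_2(h_{j+1})=h_0h_j^2$ of the sphere remains nonzero for $Z_W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Let $N$ and $W'$ be the two integers given by Theorem~\ref{thm:nil} for this $n$. Write $X=X(2)$, $J=J_1$ and $T=T_{5N}$.

Apply Theorem~\ref{thm:lift} with $k=1$ and $w=N$. Then $l=\log N+2\le j$, so the primitive element $\xi_1^{2^j}$ of degree $n$ lies in $B_1^{[l]}$. Apply $\Psi$ to its class in $\Ext^1$ and use Proposition~\ref{prop:O}(3). We obtain a map
\[
\Sigma^{-1}\nu S^n\longrightarrow\tau_{<N}\cO_1\longrightarrow\nu T/\lambda^N .
\]
Its reduction modulo $\lambda$ is a class $e\in\Ext^{1,n}_{X_*X}(X_*,X_*T)$. By Theorem~\ref{thm:lift}(2), $e$ is the image of $[\xi_1^{2^j}]$ under the unital comodule map $\Lambda_1\to X_*T$.

A class that lifts to $\nu T/\lambda^N$ is a cycle for $d_2,\dots,d_N$ in the $X$-based Adams spectral sequence \cite[Theorem~9.19]{BHS}. So $e$ is represented by some $y\in\pi_{n-1}(T\wedge J/J^{N+2})$. The boundary of $y$ lies in $\pi_{n-2}(T\wedge J^2\wedge J^N)$, and it comes from $T\wedge J^2\wedge(J^N)^{(n)}$. By Theorem~\ref{thm:nil}, it maps to zero in $\pi_{n-2}(T\wedge J^2\wedge T_{W'})$. Hence the image of $y$ in $\pi_{n-1}(T\wedge T_{W'}\wedge J/J^2)$ lifts to $\pi_{n-1}(T\wedge T_{W'}\wedge J)$. In other words, $e$ becomes a permanent cycle for $T\wedge T_{W'}$. For large $j$ we have $5N+W'\le W$, so $e$ also becomes a permanent cycle for $T_W$.

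The Thom class $X\to H$ induces a map of Adams spectral sequences. The element $\xi_1$ differs from $b_1$ by left and right units of coefficients of positive degree, and these map to zero in $H_*H$. The element $b_1$ maps to $\zeta^2$, where $\zeta$ generates $H_1H$. So $e$ maps to $[\zeta^{2^{j+1}}]=h_{j+1}$, which is therefore a permanent cycle. It is nonzero on the $E_\infty$-page by Lemma~\ref{lem:ext}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z=Z_W$. The cofiber of $Z/2\to H$ is $(W+1)$-connective, so there is a unital map $T_W\to Z/2$. By Theorem~\ref{thm:hopf} and Lemma~\ref{lem:ext}(1), some $\alpha\in\pi_{n-1}(Z/2)$ is detected by $h_{j+1}$. Let $\theta\in\pi_{n-2}Z$ be its Bockstein. Then $2\theta=0$. By Lemma~\ref{lem:ext}(1) and (2), either $\theta$ is detected by $h_j^2$, or it has Adams filtration at least $3$. We rule out the second case.

Put $F^s=Z\wedge J_H^s$. A lift $S\to J_H$ of the map $2$ gives a map $F^3\to F^4$ covering multiplication by $2$ on $Z$. Let $\mu\colon Z/F^3\to Z/F^4$ be the induced map. The natural map $Z/2\to(Z/F^2)/2$ factors as
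\[
Z/2\longrightarrow\cof(\mu)\longrightarrow(Z/F^2)/2 .
\]

Suppose that $\theta$ has filtration at least $3$. Then the image of $\alpha$ in $\pi_{n-1}\cof(\mu)$ has zero boundary in $\pi_{n-2}(Z/F^3)$. So it comes from some $z\in\pi_{n-1}(Z/F^4)$. Since $H_{n-1}Z=0$, the element $z$ lifts to $F^1/F^4$. It therefore represents a $d_2$-cycle in $E_2^{1,n}(Z)$.

The elements $z$ and $\alpha$ have the same image in $\pi_{n-1}((Z/F^2)/2)$. So this $d_2$-cycle maps to $h_{j+1}$ in $E_2^{1,n}(Z/2)$. By Lemma~\ref{lem:ext}(1) it is $h_{j+1}$ itself, which contradicts Lemma~\ref{lem:ext}(3).

Thus $\theta$ is detected by $h_j^2$. It is nonzero, and so it has order $2$.
\end{proof}

\end{document}
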